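# One colimit suffices: total continuity of cocomplete $\mathcal Q$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stubbe proved that a cocomplete category $A$ enriched in a quantaloid $\mathcal Q$ is totally continuous if and only if it is projective, or equivalently, if its hom-functor into sup-lattices preserves all colimits. We show that colimits of $\omega$-chains already suffice, as do colimits of any single non-absolute shape. We determine exactly which classes of weighted colimits suffice. This follows from a complete classification of the weighted limits and colimits that commute in $\mathsf{Sup}$: there are exactly four commutation classes. We also characterize the quantaloids over which total continuity is self-dual, and answer a question of Lai and Shen.

## 1. Introduction

Let $\mathcal Q$ be a small quantaloid. The main theorem of Stubbe [S, Theorem 1.1] says that the following conditions on a cocomplete $\mathcal Q$-category $A$ are equivalent:

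- $A$ is projective;
- $A$ is completely distributive;
- $A$ is totally continuous;
- $A$ is equivalent to the category of regular presheaves on a regular $\mathcal Q$-semicategory.

As in [S, §9], we identify cocomplete $\mathcal Q$-categories with right $\mathcal Q$-modules. Put
$$H_A=\operatorname{Hom}_{\mathcal Q}(A,-):\mathsf{Mod}_{\mathcal Q}\to\mathsf{Sup}.$$
Colimits of values of $H_A$ are always taken in $\mathsf{Sup}$.

### Previously known results

**Preservation criteria.** Projectivity means that $H_A$ preserves surjections. By [S, Proposition 9.7], this is equivalent to preservation of all small weighted colimits. Over a commutative quantale it is also equivalent to flatness (Joyal and Tierney [JT]) and to dualizability (Higgs and Rowe [HR] and Rosebrugh and Wood [RW] for sup-lattices, Balan [B] in general).

**Dual criteria.** Call $A$ *completely codistributive* if $A^{\rm op}$ is completely distributive over $\mathcal Q^{\rm op}$. A distributor $\varphi$ is *regular* if $\varphi\psi\varphi=\varphi$ for some $\psi$. Let $\operatorname{Im}\varphi$ be the image of the cocontinuous functor that $\varphi$ induces between presheaf categories. Lai and Shen [LS] proved
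$$\operatorname{Im}\varphi\text{ completely codistributive}\ \Rightarrow\ \varphi\text{ regular}\ \Rightarrow\ \operatorname{Im}\varphi\text{ completely distributive}.\tag{LS}$$
They showed that the three conditions are equivalent over Girard quantaloids, and asked for the minimal requirement on $\mathcal Q$. For commutative integral quantales they showed that the Girard condition is necessary, building on Lai and Zhang [LZ]. Self-duality over quantales with a dualizing element is treated in [GHK].

### New results

A *weight* is a right module over any small quantaloid. Let $e:E\to B$ be a surjection of modules, and let $k$ be, objectwise, the largest element with $e(k)=0$. Call $e$

- *closed* if $e(x)\le e(x')$ implies $x\le x'\vee k$;
- *dense* if $k=0$.

Let $\mathbf C$ be the class of weights that are projective relative to closed surjections. Let $\mathbf D$ be the class of those projective relative to dense surjections. Let $\mathbf P$ be the class of projective weights.

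Call a small category $J$ *absolute* if each object $j$ has a nonempty set $S_j$ of arrows with domain $j$, such that $S_j=S_{j'}\circ f$ for all $f:j\to j'$. We shall see that every $H_A$ preserves colimits of absolute shapes. A connected poset without a greatest element is not absolute.

**Theorem A.** *For every small quantaloid $\mathcal Q$ and every cocomplete $\mathcal Q$-category $A$, Stubbe's four conditions are equivalent to each of the following.*

*(a) $H_A$ preserves colimits of $\omega$-chains.*

*(b) $H_A$ preserves $\kappa$-filtered colimits for some infinite regular cardinal $\kappa$.*

*(c) $H_A$ preserves colimits of shape $J$ for some non-absolute small category $J$.*

*(d) $H_A$ preserves cokernels, and copowers by the five-element diamond lattice $M_3$.*

*(e) $H_A$ preserves the colimits weighted by $A$ itself.*

*More generally, let $\Phi$ be a class of weights contained in neither $\mathbf C$ nor $\mathbf D$. Then $A$ is totally continuous if and only if $H_A$ preserves $\Phi$-weighted colimits. For every other class $\Phi$, this equivalence fails for some finite $A$ over a finite quantale.*

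Say that weights $A$ and $W$ *commute* if $H_A$ preserves $W$-weighted colimits. This means that $A$-weighted limits commute with $W$-weighted colimits in $\mathsf{Sup}$. The relation induces the Galois connection of Kelly and Schmitt [KS, §5].

**Theorem B.** *Two weights $A$ and $W$ commute if and only if*
$$(A\in\mathbf C\text{ or }W\in\mathbf C)\quad\text{and}\quad(A\in\mathbf D\text{ or }W\in\mathbf D).$$
*The Galois connection has exactly four closed classes: $\mathbf P=\mathbf C\cap\mathbf D$, $\mathbf C$, $\mathbf D$, and the class of all weights.*

In $\mathsf{Set}$, by contrast, there is a proper class of closed classes [BJLS].

For the last theorem, call $\mathcal Q$ *self-injective* if every representable module $\mathcal Q(-,X)$ is injective. An element $d$ of a unital quantale is *dualizing* if $d/(x\backslash d)=x=(d/x)\backslash d$ for all $x$. Quantaloids are *Morita equivalent* if their module categories are equivalent.

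**Theorem C.** *Let $\mathcal Q$ be a small quantaloid.*

1. *The three conditions in (LS) are equivalent for all $\varphi$ if and only if $\mathcal Q$ is self-injective.*
2. *Complete codistributivity is equivalent to Stubbe's conditions, for all $A$, if and only if $\mathcal Q$ is Morita equivalent to a quantale with a dualizing element.*
3. *There is a commutative quantale with 90 elements that satisfies the conditions in 1 and 2 but has no dualizing element. There is also a quantaloid that satisfies those in 1 but not those in 2.*

To my knowledge these theorems are new, apart from the directions credited above. The main work is the necessity in Theorem B, carried out in Section 4. We work in ZFC and use the variance conventions of [S]. Those of [LS] interchange $\mathcal Q$ and $\mathcal Q^{\rm op}$.

## 2. Preliminaries

We recall standard facts about modules; see [JT] and [S].

A right $\mathcal Q$-module $A$ consists of sup-lattices $A_X$ and an action $aq\in A_Y$, for $a\in A_X$ and $q:Y\to X$. The action is unital, associative and join-preserving in each variable. Formulas are read objectwise, and we often omit object labels.

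Limits and colimits of modules are computed objectwise, and sums coincide with products. Monomorphisms are the injections and epimorphisms are the surjections. Homomorphisms $A\to B$ form a sup-lattice under pointwise joins, so there is a largest one.

A *free* module is a direct sum of representables. Let $\pi_A:F(A)\to A$ be the canonical surjection from the free module on the elements of $A$. Then $A$ is projective if and only if $\pi_A$ splits.

For a sup-lattice $L$, put $L^*=\mathsf{Sup}(L,\mathbf 2)$, where $\mathbf 2=\{0,1\}$. Its elements are the functionals $l^\perp$, for $l\in L$, defined by
$$l^\perp(x)=0\iff x\le l.$$
We have $L^{**}\cong L$. Objectwise dualization exchanges left and right modules, injections and surjections, and projectives and injectives.

For $t\in\mathbf 2$, we write $tx$ for $x$ if $t=1$ and for $0$ if $t=0$. For a functional $\delta$, we write $\delta\cdot x$ for the join-preserving map $y\mapsto\delta(y)x$.

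Let $\mathcal K$ be another small quantaloid, $W$ a right $\mathcal K$-module and $N$ a left $\mathcal K$-module. The sup-lattice $W\otimes_{\mathcal K}N$ is generated by symbols $w\otimes n$ that preserve joins in each variable and satisfy $wr\otimes n=w\otimes rn$. Its universal property gives, for a right $\mathcal K$-module $V$,
$$(W\otimes_{\mathcal K}N)^*\cong\operatorname{Hom}_{\mathcal K}(W,N^*),\qquad \operatorname{Hom}_{\mathcal K}(W,V)^*\cong W\otimes_{\mathcal K}V^*.\tag{1}$$
In particular, every functional on $W\otimes_{\mathcal K}V^*$ has the form
$$w\otimes\delta\mapsto\delta(s(w))\quad\text{for a homomorphism }s:W\to V.\tag{2}$$

An enriched diagram $\mathcal K\to\mathsf{Mod}_{\mathcal Q}$ is a $\mathcal K$-$\mathcal Q$-bimodule $M$. Its $W$-weighted colimit is $W\otimes_{\mathcal K}M$. Thus $A$ and $W$ commute exactly when
$$\theta_M:W\otimes_{\mathcal K}\operatorname{Hom}_{\mathcal Q}(A,M)\to\operatorname{Hom}_{\mathcal Q}(A,W\otimes_{\mathcal K}M),\qquad w\otimes h\mapsto w\otimes h(-),$$
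is bijective for every $M$.

**Lemma 2.1.** *Commutation is a symmetric relation.*

*Proof.* By (1), the dual of $\theta_M$ is a map
$$A\otimes_{\mathcal Q}\operatorname{Hom}_{\mathcal K}(W,M^*)\to\operatorname{Hom}_{\mathcal K}(W,A\otimes_{\mathcal Q}M^*).$$
It sends $a\otimes g$ to the homomorphism corresponding to the functional $w\otimes h\mapsto g(w)(h(a))$, which is $a\otimes g(-)$. So it is the comparison map for $M^*$ with the roles of $A$ and $W$ exchanged. Every $\mathcal Q$-$\mathcal K$-bimodule is isomorphic to some $M^*$. ∎

## 3. The two halves of projectivity

The names "closed" and "dense" are borrowed from locale theory. The class $\mathbf C$ is the analogue of the $k$-projective semimodules over a semiring; see [AN].

Suppose elements $k_X\in E_X$ satisfy $k_Xq\le k_Y$ for all $q:Y\to X$. Then the relation $x\vee k=x'\vee k$ is a congruence, and the quotient map $E\to E/k$ is closed. The cokernel of $f:N\to E$, meaning the coequalizer of $f$ and $0$, is $E/f(\top)$. Hence the closed surjections are exactly the cokernels. Every surjection factors as a closed one followed by a dense one, by dividing out its kernel.

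Closed and dense surjections are stable under pullback, directly from the definitions. So $A\in\mathbf C$ if and only if every closed surjection onto $A$ splits, and similarly for $\mathbf D$. We also use the following observation.

$(*)$ *If a submodule $E\subseteq A\times N$ contains $0\times N$ and projects onto $A$, then $E\to A$ is closed.*

Indeed, $a\le a'$ implies $(a,n)\le(a',n')\vee(0,\top)$.

**Lemma 3.1.**

1. $\mathbf P=\mathbf C\cap\mathbf D$.
2. *$A\in\mathbf C$ if and only if $H_A$ preserves cokernels.*
3. *$A\in\mathbf D$ if and only if $A$ is a retract of the cokernel of a homomorphism between free modules.*

*Proof.* Part 1 follows from the factorization of surjections.

For part 2, if $H_A$ preserves cokernels, it sends closed surjections to surjections. Conversely, let $A\in\mathbf C$, let $f:N\to E$ have cokernel $c$, and let $n:A\to N$ be the largest homomorphism. The map $H_A(c)$ is surjective. It remains to show that $cg\le cg'$ implies $g\le g'\vee fn$, for $g,g':A\to E$. The submodule
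$$\{(a,x)\in A\times N: g(a)\le g'(a)\vee f(x)\}$$
contains $0\times N$ and every $(a,\top)$. By $(*)$, its projection to $A$ has a section $(1,n')$. Hence $g\le g'\vee fn'\le g'\vee fn$.

For part 3, factor $\pi_A$ as $F(A)\to F(A)/k\to A$, with the second map dense. The middle module is the cokernel of $F(\ker\pi_A)\to F(A)$, and if $A\in\mathbf D$ then $A$ is a retract of it.

Conversely, let $C$ be the cokernel of $f:F'\to F$ with $F$ free. Let $e:E\to B$ be dense and let $C\to B$ be a homomorphism. Lift $F\to C\to B$ to $g:F\to E$. Then $egf=0$, so $gf=0$ by density, and $g$ factors through $C$. Thus $C\in\mathbf D$, and $\mathbf D$ is closed under retracts. ∎

**Examples 3.2.**

(i) Over $\mathcal Q=\mathbf 2$ every module is in $\mathbf C$. A closed surjection $e$ is split by the map sending $0$ to $0$ and each $e(x)\ne0$ to $x\vee k$. Since $M_3$ is not distributive, it is not projective. So $M_3\in\mathbf C\setminus\mathbf D$.

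(ii) Let $Q$ be the chain $0<k<1$ with meet as multiplication. The module $Q/k$ is the cokernel of multiplication by $k$, so it is in $\mathbf D$. A section of $Q\to Q/k$ would send $[1]$ to $1$, and hence $0=[1]k$ to $k$. So $Q/k\in\mathbf D\setminus\mathbf C$.

**Proposition 3.3.** *If $W\in\mathbf P$, or if $A\in\mathbf C$ and $W\in\mathbf D$, then $A$ and $W$ commute.*

*Proof.* Fix $A$ and $M$. The map $\theta_M$ is natural in $W$, and it is invertible for representable $W$ by the Yoneda lemma. Both sides preserve direct sums in $W$, because sums are products. So $\theta_M$ is invertible for free modules and their retracts. If $A\in\mathbf C$, both sides also preserve cokernels in $W$, by Lemma 3.1(2). Now apply Lemma 3.1(3). ∎

The proof of the converse splits according to an auxiliary property. Call $W$ *bounded* if there is a homomorphism $h:W\to F(W)$ such that every $w\in W$ equals $\pi_W(y)$ for some $y\le h(w)$. In that case
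$$G=\{y\in F(W):y\le h\pi_W(y)\}\tag{3}$$
is a submodule, and $\pi_W$ restricts to a surjection $\rho:G\to W$.

**Lemma 3.4.** *Every weight in $\mathbf C$ is bounded. Every bounded weight in $\mathbf D$ is projective.*

*Proof.* The submodule
$$\{(w,y)\in W\times F(W): w=\pi_W(y')\text{ for some }y'\le y\}$$
satisfies the hypotheses of $(*)$. If $W\in\mathbf C$, its projection has a section $(1,h)$, and $h$ witnesses boundedness.

If $W$ is bounded, then $\rho$ is dense, because $\rho(y)=0$ implies $y\le h(0)=0$. If also $W\in\mathbf D$, then $\rho$ splits, and hence so does $\pi_W$. ∎

## 4. Test diagrams

Throughout this section, $A$ is a $\mathcal Q$-module, $W$ is a $\mathcal K$-module, and **$\theta_M$ is assumed surjective for every $M$**. Write $F=F(W)$, $\pi=\pi_W$ and $\otimes=\otimes_{\mathcal K}$.

Let $\rho:G\to W$ be any surjection of $\mathcal K$-modules, and let $e:E\to B$ be any homomorphism of $\mathcal Q$-modules. For objects $i$ of $\mathcal K$ and $X$ of $\mathcal Q$, put
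$$M(\rho,e)_{i,X}=\{g\in\mathsf{Sup}(G_i,E_X): e(g(y))\text{ depends only on }\rho(y)\}.$$
This is a bimodule, with pointwise joins and actions $(rgq)(y)=g(yr)q$. Each element $g$ determines a join-preserving map $\bar g:W_i\to B_X$ with $\bar g\rho=eg$. We obtain a homomorphism of $\mathcal Q$-modules
$$\mathrm{ev}:W\otimes M(\rho,e)\to B,\qquad w\otimes g\mapsto\bar g(w).$$

**Lemma 4.1.** *For every homomorphism $f:A\to W\otimes M(\rho,e)$, the composite $\mathrm{ev}\circ f$ lifts through $e$.*

*Proof.* By surjectivity of $\theta$, we can write $f=\bigvee_n w_n\otimes h_n(-)$ for some family of elements $w_n\in W_{i_n}$ and homomorphisms $h_n:A\to M(\rho,e)_{i_n,-}$. Choose $y_n$ with $\rho(y_n)=w_n$. Then
$$\ell(a)=\bigvee_n h_n(a)(y_n)$$
defines a homomorphism $A\to E$, and $e\ell=\mathrm{ev}\circ f$. ∎

We now construct suitable maps $f$, first for unbounded and then for bounded $W$.

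**Proposition 4.2.** *If $W$ is not bounded, then $A\in\mathbf C$.*

*Proof.* Let $h:W\to F$ be the largest homomorphism. Since $W$ is not bounded, there is $w\in W_i$ that is not the image of any $y\le h(w)$. Let $y_0$ be the join of all $y\le h(w)$ with $\pi y\le w$. Then $y_0\le h(w)$, so $\pi y_0<w$. For $y\in F_i$ put
$$\alpha(y)=(\pi y_0)^\perp(\pi y),\qquad\beta(y)=w^\perp(\pi y),\qquad\gamma(y)=h(w)^\perp(y).$$
These functionals have the following properties.

- The values $\alpha(y)$ and $\beta(y)$ depend only on $\pi y$. If $\pi y=w$, then $\alpha(y)=1$ and $\beta(y)=0$.
- We have $\alpha\le\beta\vee\gamma$. Indeed, $\beta(y)=\gamma(y)=0$ implies $y\le y_0$.
- We have $w\otimes\gamma=0$ in $W\otimes F^*$. Indeed, every $s:W\to F$ satisfies $s(w)\le h(w)$, so by (2) every functional vanishes on $w\otimes\gamma$.

Let $e:E\to B$ be any homomorphism and let $x\in E_X$ satisfy $e(x)=0$. Then $\delta\mapsto\delta\cdot x$ is a homomorphism of left $\mathcal K$-modules $F^*\to M(\pi,e)_{-,X}$. Consequently
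$$w\otimes(\gamma\cdot x)=0\ \text{ in }W\otimes M(\pi,e)\quad\text{whenever }e(x)=0.\tag{4}$$

*Step 1: there is a homomorphism $z_0:A\to F(A)$ with $\pi_Az_0\ge1_A$.*

Take
$$E=\{(a,b,x)\in A\times A\times F(A):a\le b\vee\pi_Ax\},\qquad e(a,b,x)=(a,b)\in A\times A.$$
For $x\in F(A)$, with $a=\pi_Ax$, define
$$g_x(y)=\big(\alpha(y)a,\ \beta(y)a,\ \gamma(y)x\big).$$
This lies in $E$ because $\alpha\le\beta\vee\gamma$. Its first two coordinates depend only on $\pi y$, so $g_x\in M(\pi,e)$.

The map $x\mapsto w\otimes g_x$ is a homomorphism. By (4),
$$w\otimes g_x=w\otimes\big(g_x\vee\gamma\cdot(0,0,\top)\big),$$
and the right side depends only on $a$. So the map descends to a homomorphism $f:A\to W\otimes M(\pi,e)$, with $\mathrm{ev}f(a)=(a,0)$. Lemma 4.1 gives a lift $a\mapsto(a,0,z_0(a))\in E$, and then $a\le\pi_Az_0(a)$.

*Step 2: every closed surjection $e:E\to A$ splits.*

Let $k$ be the largest element of the kernel of $e$. Lift $\pi_A$ through $e$ and compose with $z_0$. This gives $z:A\to E$ with $ez\ge1_A$. Since $e$ is closed,
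$$x\le z(ex)\vee k\qquad(x\in E).\tag{5}$$
For $x\in E$ define
$$g_x(y)=\beta(y)\,z(ex)\ \vee\ \gamma(y)\,k\ \vee\ \big(\alpha(y)\wedge\gamma(y)\big)\,x.$$

We check that $g_x$ preserves joins. It is monotone, and its first two terms preserve joins. So it suffices to show that $x\le\bigvee_n g_x(y_n)$ whenever $y=\bigvee_ny_n$ and $\alpha(y)=\gamma(y)=1$. Choose $n,m$ with $\alpha(y_n)=1$ and $\gamma(y_m)=1$. If $\gamma(y_n)=1$, then $x\le g_x(y_n)$. Otherwise $\beta(y_n)=1$, and (5) gives $x\le g_x(y_n)\vee g_x(y_m)$.

Using $\alpha\le\beta\vee\gamma$ and $ez\ge1_A$, we get
$$e(g_x(y))=\beta(y)\,ez(ex)\vee\alpha(y)\,ex.$$
Hence $g_x\in M(\pi,e)$ and $\bar g_x(w)=ex$.

From the definition,
$$g_{\bigvee x_n}=\gamma\cdot k\vee\bigvee_n g_{x_n},\qquad g_{xq}=\gamma\cdot k\vee g_xq,$$
where the first identity includes the empty join. By (4), the map $x\mapsto w\otimes g_x$ is therefore a homomorphism.

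Finally, $g_x$ depends only on $ex$, because $ex=ex'$ implies $x\vee k=x'\vee k$. So we obtain a homomorphism $f:A\to W\otimes M(\pi,e)$ with $\mathrm{ev}\circ f=1_A$. By Lemma 4.1, $e$ splits. ∎

**Proposition 4.3.** *If $W$ is bounded and not projective, then $A\in\mathbf D$.*

*Proof.* Let $h$ witness boundedness, and let $\rho:G\to W$ be as in (3). Then
$$y\le h\rho y\quad\text{and}\quad\rho y\le\pi h\rho y\qquad(y\in G).\tag{6}$$
We denote a homomorphism of left $\mathcal K$-modules and its tensor product with $W$ by the same letter.

*Step 1: a witness that $W$ is not projective.*

Let $\iota:W^*\to F^*$ be $\alpha\mapsto\alpha\pi$, and let $\varepsilon:W\otimes W^*\to\mathbf 2$ be evaluation. We claim that there are $u,v\in W\otimes W^*$ with
$$\varepsilon(u)=1,\qquad\varepsilon(v)=0,\qquad\iota u\le\iota v.\tag{7}$$
Let $v$ be the largest element with $\varepsilon(v)=0$. If no suitable $u$ exists, then $(\iota v)^\perp\circ\iota=\varepsilon$. By (2), the functional $(\iota v)^\perp$ comes from a homomorphism $s:W\to F$. Then $\alpha(\pi sw)=\alpha(w)$ for all $\alpha$ and $w$, so $\pi s=1_W$. This contradicts the hypothesis.

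*Step 2: the test diagram.*

Let $p:P\to A$ be a dense surjection; we must split it. Write $p_*$ for its objectwise right adjoint. On $P\times A$ define
$$(x,b)\sim(x',b')\iff b=b'\ \text{ and }\ x\vee p_*b=x'\vee p_*b.$$
This is a congruence, because $p_*$ is monotone and $(p_*b)q\le p_*(bq)$. Let $I$ be the quotient module, with elements $[x,b]$. It has the following properties.

- The maps $[x,b]\mapsto b$ and $[x,b]\mapsto px\vee b$ are well-defined homomorphisms.
- We have $[x,0]\le[0,px]$, since $x\le p_*px$.
- The homomorphism $x\mapsto[x,0]$ is injective, since $p_*0=0$ by density.

Take
$$E=\{(a,a',[x,b])\in A\times A\times I: a\le px\vee b\le a'\},\qquad e(a,a',[x,b])=(a,a',b)\in A^3.$$
A lift of $a\mapsto(a,a,0)$ through $e$ has the form $a\mapsto(a,a,[s(a),0])$, where $s:A\to P$ is a homomorphism with $ps=1_A$. Put $M=M(\rho,e)$. By Lemma 4.1, it suffices to construct $f:A\to W\otimes M$ with $\mathrm{ev}f(a)=(a,a,0)$.

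*Step 3: construction of $f$.*

For $x\in P_X$ and $a\in A_X$, define
$$\lambda_x,\nu_a:W^*\to M_{-,X},\qquad\mu_x:F^*\to M_{-,X}$$
by the following formulas, for $y\in G$:
$$\begin{aligned}
\lambda_x(\alpha)(y)&=\alpha(\rho y)\,\big(px,\ px,\ [x,0]\big),\\
\mu_x(\delta)(y)&=\big(0,\ \delta(h\rho y)\,px,\ \delta(y)\,[x,0]\big),\\
\nu_a(\alpha)(y)&=\big(0,\ \alpha(\pi h\rho y)\,a,\ \alpha(\rho y)\,[0,a]\big).
\end{aligned}$$
The values lie in $E$; for $\mu$ and $\nu$ this is (6). The formulas preserve joins in $y$, and their images under $e$ depend only on $\rho y$. They are $\mathcal K$-linear in $\alpha$ or $\delta$, and $\mathcal Q$-linear in $x$ or $a$.

If $px=px'=a$, comparison of coordinates gives
$$\lambda_x\le\lambda_{x'}\vee\mu_x\iota,\qquad\mu_x\iota\le\nu_a.\tag{8}$$
Define a homomorphism $\tilde f:P\to W\otimes M$ by
$$\tilde f(x)=\lambda_x(u)\vee\nu_{px}(v).$$
If $px=px'=a$, then (7) and (8) give
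$$\lambda_x(u)\le\lambda_{x'}(u)\vee\mu_x(\iota u)\le\lambda_{x'}(u)\vee\mu_x(\iota v)\le\lambda_{x'}(u)\vee\nu_a(v).$$
Thus $\tilde f(x)\le\tilde f(x')$, and equality follows by symmetry. So $\tilde f$ descends to a homomorphism $f:A\to W\otimes M$.

Since $\varepsilon(u)=1$, we have $\mathrm{ev}\,\lambda_x(u)=(a,a,0)$. Since $\varepsilon(v)=0$, we have $\mathrm{ev}\,\nu_a(v)\le(0,a,0)$. Hence $\mathrm{ev}f(a)=(a,a,0)$, as required. ∎

## 5. Proofs of Theorems B and A

**Proof of Theorem B.** By Lemma 3.1(1), the stated condition says that either one of the weights is projective, or one lies in $\mathbf C$ and the other in $\mathbf D$. It is sufficient by Proposition 3.3 and Lemma 2.1.

Conversely, suppose that $A$ and $W$ commute and neither is projective. By Lemma 2.1, the results of Section 4 also apply with $A$ and $W$ exchanged.

- Suppose $W$ is not bounded. Then $A\in\mathbf C$ by Proposition 4.2. So $A$ is bounded by Lemma 3.4, and Proposition 4.3, with the roles exchanged, gives $W\in\mathbf D$.
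- Suppose $W$ is bounded. Then $A\in\mathbf D$ by Proposition 4.3. So $A$ is not bounded by Lemma 3.4, and Proposition 4.2, with the roles exchanged, gives $W\in\mathbf C$.

This proves the criterion. It follows that $A$ commutes with every member of a class $\Phi$ if and only if
$$(A\in\mathbf C\text{ or }\Phi\subseteq\mathbf C)\quad\text{and}\quad(A\in\mathbf D\text{ or }\Phi\subseteq\mathbf D).\tag{9}$$
The class of such $A$ is therefore $\mathbf P$, $\mathbf C$, $\mathbf D$ or the class of all weights. By Examples 3.2, all four occur and they are distinct. ∎

**Proof of Theorem A.** By Stubbe's theorem, total continuity means $A\in\mathbf P$. If $\Phi$ is contained in neither $\mathbf C$ nor $\mathbf D$, then (9) says exactly that $A\in\mathbf P$. If $\Phi\subseteq\mathbf D$, the non-projective module $M_3$ satisfies (9). If $\Phi\subseteq\mathbf C$, the non-projective module of Example 3.2(ii) does. This proves the general statement.

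A projective $A$ commutes with every weight, so it satisfies (a)–(e). We prove the converses.

Condition (e) gives $A\in\mathbf C\cap\mathbf D$ by Theorem B.

Assume (d). Lemma 3.1(2) gives $A\in\mathbf C$. Copowers by $M_3$ are the colimits weighted by the $\mathbf 2$-module $M_3$, which is not in $\mathbf D$. So Theorem B gives $A\in\mathbf D$.

For (c), let $\mathcal K$ be the free quantaloid on $J$, whose arrows are sets of parallel arrows of $J$. Colimits of shape $J$ are weighted by the module $\Delta$ with $\Delta_j=\mathbf 2$, on which every nonempty set of arrows acts as the identity.

Let $V=\bigoplus_i\mathcal K(-,i)$. Then $V_j$ is the power set of the set of arrows with domain $j$. Sending nonempty sets to $1$ defines a dense surjection $V\to\Delta$. Its sections are precisely the families $(S_j)$ in the definition of an absolute category. So $\Delta$ is projective if and only if $J$ is absolute, and in that case every $H_A$ preserves $J$-colimits.

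If $\Delta\in\mathbf D$, then $V\to\Delta$ splits, so $\Delta$ is projective. If $\Delta\in\mathbf C$, then $\Delta$ is bounded, so some $h$ satisfies $\pi_\Delta h\ge1_\Delta$. As each $\Delta_j$ is $\mathbf 2$, this is an equality, and again $\Delta$ is projective. Thus for non-absolute $J$, the weight $\Delta$ lies in neither class. The general statement now shows that (c) implies $A\in\mathbf P$.

Finally, let $J$ be a connected poset that is absolute. The set of codomains of the arrows in $S_j$ is independent of $j$, and any of its members is a greatest element of $J$. So the ordinals $\omega$ and $\kappa$ are not absolute. Since the ordinal $\kappa$ is $\kappa$-filtered, both (a) and (b) imply (c). ∎

Two further consequences are immediate.

- By Lemma 2.1, $A$ is totally continuous if and only if $A\otimes_{\mathcal Q}-$ preserves limits of countable towers.
- By Example 3.2(i), for sup-lattices $A$ and $W$, the map $W\otimes\mathsf{Sup}(A,M)\to\mathsf{Sup}(A,W\otimes M)$ is bijective for all $M$ if and only if $A$ or $W$ is completely distributive.

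## 6. Proof of Theorem C

The cocomplete $\mathcal Q^{\rm op}$-category $A^{\rm op}$ corresponds to the left module $A^*$. By Stubbe's theorem, $A$ is completely codistributive if and only if $A^*$ is projective, that is, if and only if $A$ is injective.

The projectives are the retracts of products of the modules $\mathcal Q(-,X)$. Dually, the injectives are the retracts of products of the modules $\mathcal Q(X,-)^*$.

### Part 1

If $\mathcal Q$ is self-injective, every projective is injective. So the last condition in (LS) implies the first, and all three are equivalent.

Conversely, the identity distributor on the free one-object $\mathcal Q$-category of type $X$ is regular and has image $\mathcal Q(-,X)$. If the conditions in (LS) are equivalent, this module is injective. ∎

### Part 2

The argument is modelled on the Nakayama functor of a quasi-Frobenius algebra. We use two facts from Morita theory [M1, M2].

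- Every small quantaloid is Morita equivalent to a quantale.
- If $P$ is a projective generator over a quantale $Q$, then $\operatorname{Hom}_Q(P,-)$ is an equivalence $\mathsf{Mod}_Q\to\mathsf{Mod}_{\operatorname{End}(P)}$.

The condition to be characterized is that projectives and injectives coincide. It is Morita invariant.

Suppose that a quantale $Q$ has a dualizing element $d$. Then
$$x\mapsto d^\perp(x\,\cdot-)=(x\backslash d)^\perp$$
is an isomorphism of right modules $Q\to Q^*$. So projectives and injectives coincide.

Conversely, suppose that they coincide. We may assume that $\mathcal Q$ is a quantale $Q$. Consider the bimodule $D=Q^*$. As a right module it is injective, hence projective. The module $Q$ is injective, hence a retract of a direct sum of copies of $D$. So $D$ is a projective generator.

By (1), $\operatorname{Hom}_Q(N,D)\cong N^*$ as left modules, naturally in $N$. For $N=D$, this identifies the left action $Q\to\operatorname{End}(D)$ with the isomorphism $Q\to Q^{**}$. So $\operatorname{Hom}_Q(D,-)$ is an autoequivalence of $\mathsf{Mod}_Q$, and so is its left adjoint $T=-\otimes_QD$.

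Put
$$P=\bigoplus_{n\in\mathbb Z}T^n(Q).$$
This is a projective generator with $TP\cong P$. Using Proposition 3.3 and (1), we obtain isomorphisms, natural in $N$,
$$\operatorname{Hom}_Q(N,P)\cong\operatorname{Hom}_Q(N,P\otimes_QD)\cong P\otimes_Q\operatorname{Hom}_Q(N,D)\cong P\otimes_QN^*\cong\operatorname{Hom}_Q(P,N)^*.$$

Let $E=\operatorname{End}(P)$, which is Morita equivalent to $Q$. For $N=P$ we get a bijection $\sigma:E\to E^*$. Write $\sigma(1)=d^\perp$. Naturality gives $\sigma(x)(y)=d^\perp(xy)$, that is, $\sigma(x)=(x\backslash d)^\perp$. Hence $x\mapsto x\backslash d$ is bijective. It forms a Galois connection with $y\mapsto d/y$, which is therefore its inverse. So $d$ is dualizing in $E$. ∎

### Part 3

The first example is a trivial extension, twisted by an analogue of the Möbius line bundle.

Consider the commutative quantale $\mathbf 2\times\mathbf 2\times\mathcal P(\{\pm1\})$, with elementwise multiplication of subsets in the last factor. Define
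$$\begin{aligned}
R&=\{(i,j,U): (i=1\Rightarrow +1\in U)\text{ and }(j=1\Rightarrow +1\in U)\},\\
L&=\{(i,j,U): (i=1\Rightarrow +1\in U)\text{ and }(j=1\Rightarrow -1\in U)\}.
\end{aligned}$$
Then $R$ is a unital subquantale with 10 elements, $L$ is an $R$-module with 9 elements, and $LL\subseteq R$. The elements $l_1=(1,0,\{+1\})$ and $l_2=(0,1,\{-1\})$ of $L$ satisfy $l_1^2\vee l_2^2=1$.

The module $L$ is not cyclic. A generator would need $i=j=1$, so it would be $(1,1,\{\pm1\})$, and $l_1$ is not a multiple of this element.

Let $S=R\times L^*$, with multiplication
$$(r,\psi)(r',\psi')=(rr',\ r\psi'\vee r'\psi),\qquad\text{where }(r\psi)(l)=\psi(rl).$$
This is a commutative quantale with 90 elements. Identify $S^*$ with $R^*\times L$ through the pairing $\langle(\xi,l),(r,\psi)\rangle=\xi(r)\vee\psi(l)$. The action of $S$ becomes
$$(\xi,l)(r,\psi)=\big(\xi(r\,\cdot-)\vee\psi(l\,\cdot-),\ rl\big).$$
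If $S$ had a dualizing element, then $S^*\cong S$ would be cyclic. The second coordinate would then make $L$ cyclic over $R$. So $S$ has no dualizing element.

For $n=1,2$, define $t_n:S^*\to S$ by
$$t_n(\xi,l)=\big(l_nl,\ \xi(l_n\cdot-)\big).$$
These maps preserve joins. They are $S$-linear, since both $t_n\big((\xi,l)(r,\psi)\big)$ and $t_n(\xi,l)\,(r,\psi)$ equal
$$\big(l_nlr,\ \xi(rl_n\cdot-)\vee\psi(l_nl\,\cdot-)\big).$$
Moreover,
$$\bigvee_{n=1,2}(0,l_n)\,t_n(\xi,l)=\bigvee_{n=1,2}\big(\xi(l_n^2\cdot-),\ l_n^2l\big)=(\xi,l).$$
So $S^*$ is a retract of $S^2$, and every injective is projective. Since $S$ is commutative, dualizing shows that every projective is injective. Thus $S$ satisfies the conditions in parts 1 and 2. In particular, integrality cannot be dropped from the theorem of Lai and Shen.

For the second example, let $\mathcal Q$ have objects $0,1,2,\dots$. Put $\mathcal Q(n,n)=\mathcal Q(n+1,n)=\mathbf 2$, and let all other hom-lattices be zero; the composition is then forced. We have $\mathcal Q(-,n)\cong\mathcal Q(n+1,-)^*$, so $\mathcal Q$ is self-injective.

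The injective module $\mathcal Q(0,-)^*$ is $\mathbf 2$ at the object $0$ and zero elsewhere. It is a quotient of $\mathcal Q(-,0)$. This quotient does not split, because the nonzero arrow $1\to0$ annihilates its generator but does not annihilate $1_0$. So this injective module is not projective. ∎
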